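\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Tens}{\mathcal{T}\hspace{-.5mm}ens}
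\newcommand{\Fam}{\mathcal{F}am}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Vecc}{\mathsf{Vec}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}
\title{Profinite families of local abelian envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier proved that the faithful monoidal functors from a rigid monoidal category to tensor categories are classified by a collection of tensor categories, its local abelian envelopes. We determine exactly which collections arise. For any linear monoidal category, rigid or not, the local abelian envelopes are the stalks of a family of tensor categories over a profinite space. Conversely, every such family comes from a rigid monoidal category with finite-dimensional morphism spaces. In particular, every finite list of tensor categories occurs. We also solve the problem for symmetric categories over any field, where there are precisely two obstructions.
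\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Local abelian envelopes}
Fix a field $k$; all categories and functors will be $k$-linear. Following \cite{Co}, a \emph{rigid monoidal category over $k$} is an essentially small additive rigid monoidal category with $\End(\unit)=k$, and a \emph{tensor category over $k$} is an abelian one. No braiding is assumed. Tensor categories over $k$ and exact monoidal functors form a 2-category $\Tens$. Allowing tensor categories over all field extensions of $k$ gives a larger one, $\Tens^\uparrow$.

Write $[\ba,\bT]^\otimes_{faith}$ for the groupoid of faithful monoidal functors $\ba\to\bT$. To each rigid monoidal category $\ba$ over $k$, the main theorem of \cite{Co} (Theorem~A, and Theorem~5.2.2 for $\Tens^\uparrow$) attaches tensor categories $\bT_\gamma$ such that
$$[\ba,-]^\otimes_{faith}\;\simeq\;\coprod_{\gamma\in\Gamma}\Tens^\uparrow(\bT_\gamma,-).$$
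These \emph{local abelian envelopes} are labelled by homological kernels, which are pairwise incomparable. The theorem leaves open which collections $(\bT_\gamma)_{\gamma\in\Gamma}$ can appear.

The known restrictions concern symmetric categories. For rigid symmetric $\ba$, Barbieri-Viale and Kahn \cite[Theorem~5.1]{BK} constructed a universal rigid abelian category, and Kahn \cite[Corollary~6.1]{Ka} deduced that $\Gamma$ is a profinite set. If moreover $k$ has characteristic zero and all objects are Schur-finite, then $|\Gamma|\le 1$, by O'Sullivan \cite[\S 10]{OS} and Kahn \cite{Ka}. In the other direction there are individual examples. The set $\Gamma$ is infinite in \cite[Theorem~6.2.1]{Co} and \cite[Theorem~C(4)]{FLP}. The first example with $1<|\Gamma|<\infty$ was found by Coulembier and Snowden \cite{CS}, and has $|\Gamma|=2$.

In this paper we remove the hypotheses on $\ba$ from Coulembier's theorem, strengthen its conclusion, and prove the converse of the resulting statement.

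\subsection*{Tensor families}
A \emph{tensor family} is an essentially small abelian rigid monoidal category $\bA$ in which $r\otimes X=X\otimes r$ for all $r\in\End(\unit)$ and $X\in\bA$. The space $S(\bA)=\Spec\End(\unit)$ is then profinite, and at each point $s$ there is a \emph{stalk} $\bA_s$, which is a tensor category over the residue field. For instance, a finite product of tensor categories is a tensor family whose stalks are the factors.

\subsection*{Main results}
Say that a rigid monoidal category $\ba$ over $k$ has \emph{moderate growth} if for each object $X$ there is a constant $C$ with $\dim_k\ba(X^{\otimes n},\unit)\le C^n$ for all $n$. Its morphism spaces are then finite-dimensional.

\begin{thmA}\label{ThmA}
The following conditions on a 2-functor $F:\Tens^\uparrow\to\Cat$ are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $F\simeq[\ba,-]^\otimes_{faith}$ for some essentially small monoidal category $\ba$, not necessarily rigid.
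\item $F\simeq\coprod_{s\in S(\bA)}\Tens^\uparrow(\bA_s,-)$ for some tensor family $\bA$.
\item $F\simeq[\ba,-]^\otimes_{faith}$ for some rigid monoidal category $\ba$ over $k$ of moderate growth.
\end{enumerate}
\end{thmA}

More precisely, every monoidal category $\ba$ has an \emph{enveloping family} $\bE(\ba)$, and every tensor family is of the form $\bE(\ba)$ with $\ba$ as in (c). For tensor categories over $k$ itself, we obtain the following converse to \cite[Theorem~A(1)]{Co}.

\begin{thmA}\label{ThmB}
Let $(\bT_\gamma)_{\gamma\in\Gamma}$ be arbitrary tensor categories over $k$. Assume that $\Gamma$ is finite, or that $k$ is infinite and $|\Gamma|$ is smaller than every measurable cardinal. Then there is a rigid monoidal category $\ba$ over $k$, of moderate growth, such that on $\Tens$
$$[\ba,-]^\otimes_{faith}\;\simeq\;\coprod_{\gamma\in\Gamma}\Tens(\bT_\gamma,-).$$
\end{thmA}

Over each finite field, some countable collections do not occur (Example~\ref{ExFinite}). So condition (b) is strictly stronger than multi-representability.

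The answer for symmetric categories is different. Call an object $P$ of a symmetric tensor family \emph{Schur-infinite} if the group algebra $k\fS_n$ of the symmetric group acts faithfully on $P^{\otimes n}$ in every stalk, for every $n$.

\begin{thmA}\label{ThmC}
A symmetric tensor family $\bA$ is the enveloping family of a symmetric rigid monoidal category $\ba$ over $k$ if and only if both of the following conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item Every object of $\bA$ is a summand of one whose dimension lies in $k\subset\End(\unit)$.
\item $S(\bA)$ has at most one point, or $\bA$ contains a Schur-infinite object.
\end{enumerate}
In that case $\ba$ can be chosen to have finite-dimensional morphism spaces.
\end{thmA}

Consequently, over any field, every profinite space is the space of local abelian envelopes of a symmetric category (Corollary~\ref{CorProf}).

The implication (a)$\Rightarrow$(b) extends the results of \cite{BK, Ka} to categories without braiding or duals, and its proof uses the method of \cite{BHP, BK}. The main contribution is the converse. Its difficulty is that all stalks must impose the same linear relations on $\ba$, while these relations must exclude every other functor. We therefore need to force a morphism $\beta$ to land in the image of a morphism $f$, without adjoining a preimage, since the relations satisfied by a preimage would depend on the stalk. We do this by writing the preimage as the trace of a matrix, and adjoining only expressions in that matrix from which its trace cannot be formed.

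The categories we construct are not finitely generated, and the functors to their envelopes need not be full. Fullness cannot be required in general, because a category with a fully faithful monoidal functor to $\Vecc_k$ has only one local abelian envelope. We do not treat the converse for non-symmetric braidings, and we do not know whether the set-theoretic hypothesis in Theorem~\ref{ThmB} is needed.

\subsection*{Organisation of the paper}
Section~\ref{SecPrel} fixes conventions and establishes the basic properties of tensor families. Part~\ref{Part1} constructs the enveloping family and gives a criterion for recognising it. Part~\ref{Part2} proves the converse. Section~\ref{SecAdj} describes the effect of adjoining one object to a rigid category, Section~\ref{SecReal} uses this to realise a given family, and Section~\ref{SecMain} derives the three theorems and gives examples.

\section{Preliminaries}\label{SecPrel}

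\subsection{Rigid categories}

\subsubsection{} Monoidal categories are essentially small, have bilinear tensor product, and are written as if they were strict. An object also denotes its identity morphism. Monoidal functors are strong, and between them we consider only monoidal isomorphisms. The latter is no restriction when the source is rigid.

In a rigid category we have $\ev_X:X^\ast\otimes X\to\unit$ and $\co_X:\unit\to X\otimes X^\ast$. We write $X^{(i)}$, $i\in\mathbb Z$, for the iterated duals, so $X^{(0)}=X$ and $X^{(i+1)}=(X^{(i)})^\ast$. For even $i$, the functor $(-)^{(i)}$ is a monoidal autoequivalence. A {\bf form} on $X$ is a morphism $X\to\unit$. By adjunction, fullness and faithfulness of a monoidal functor out of a rigid category can be checked on forms.

The tensor product of an abelian rigid category is exact. In a tensor category, $\unit$ is simple (see Lemma~\ref{LemUnit}). Hence non-zero forms are epimorphisms, and $\co_X$ is a monomorphism when $X\neq0$.

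\begin{lemma}\label{LemInj}
For objects $X,Y,Z$ of a tensor category $\bT$ over a field $K$, the following map is injective:
$$\bT(X\otimes Z,\unit)\otimes_K\bT(Y,\unit)\to\bT(X\otimes Y\otimes Z,\unit),\qquad h\otimes r\mapsto h\circ(X\otimes r\otimes Z).$$
\end{lemma}
\begin{proof}
As $\unit$ is simple, $n$ linearly independent forms on $Y$ define an epimorphism $Y\to\unit^{\oplus n}$. It remains one after tensoring with $X$ and $Z$.
\end{proof}

\subsection{Tensor families}
Let $\bA$ be a tensor family and set $R=\End(\unit)$. The zero category is allowed. Exact monoidal functors from $\bA$ to a tensor family $\bB$ form the groupoid $\Fam(\bA,\bB)$. For symmetric $\bA$, the material of this subsection is in \cite[Proposition~1.17]{DM} and \cite[\S 4]{Ka}.

\begin{lemma}\label{LemUnit}
Every subobject $I\subset\unit$ is a direct summand.
\end{lemma}
\begin{proof}
Set $Q=\unit/I$. For $J\subset\unit$, the composite $I\to\unit\to\unit/J$ factors as an epimorphism onto $I\otimes(\unit/J)$ followed by a monomorphism. Hence $I\cap J\simeq I\otimes J$ and $\unit/(I+J)\simeq Q\otimes(\unit/J)$. The case $J=I$ gives $I\otimes Q=0$, and in the same way $Q\otimes I=0$.

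Now take $J=Q^\ast$, so that $\unit/J=I^\ast$. The object $L=I\cap J\simeq I\otimes Q^\ast$ satisfies $\End(L)\simeq\bA(L\otimes Q,I)=0$, because $L\subset I$. The object $L'=\unit/(I+J)\simeq Q\otimes I^\ast$ satisfies $\End(L')\simeq\bA(L'\otimes I,Q)=0$, because $L'$ is a quotient of $Q$. So $\unit=I\oplus J$.
\end{proof}

\subsubsection{}\label{Stalks} Applied to kernels and images, the lemma shows that the commutative ring $R$ is von Neumann regular. Thus $S(\bA)=\Spec R$ is profinite and its local rings $K_s$ are fields. Its clopen subsets correspond to the idempotents of $R$, and so to the subobjects of $\unit$.

Each idempotent $e$ splits $\bA$ as a product $e\bA\times(1-e)\bA$ of tensor families. The {\bf stalk} $\bA_s$ has the objects of $\bA$ and morphism spaces $\bA(X,Y)\otimes_RK_s$. It is the filtered colimit, along exact functors, of the categories $e\bA$ with $e(s)=1$. So it is a tensor category over $K_s$, and the monoidal functor $\bA\to\bA_s$, $f\mapsto f_s$, is exact.

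For a form $f$, the set $\{s\mid f_s\neq0\}$ is the clopen set corresponding to $\im f$. Hence a morphism, or an object, which vanishes in all stalks is zero. Likewise, a form is an epimorphism if and only if it vanishes in no stalk.

An exact monoidal functor from $\bA$ to a tensor category maps $R$ to a field. It therefore factors, uniquely, through the stalk at the kernel of that homomorphism. The induced functor is exact, as kernels and cokernels in $\bA_s$ come from $\bA$. On $\Tens^\uparrow$ we thus have
\begin{equation}\label{EqStalk}
\Fam(\bA,-)\;\simeq\;\coprod_{s\in S(\bA)}\Tens^\uparrow(\bA_s,-).
\end{equation}

\subsection{Freyd's abelian category}\label{SecFreyd}
An essentially small additive category $\ba$ is a full subcategory of an abelian category $\Ab(\ba)$ with the following properties, see \cite{Fr} and \cite[\S 1]{BHP}.
\begin{enumerate}[label=(F\arabic*)]
\item For abelian $\bC$, restriction is an equivalence from the category of exact functors $\Ab(\ba)\to\bC$ to the category $[\ba,\bC]$ of linear functors. We write $\tilde\theta$ for the exact extension of $\theta$.
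\item The objects of $\ba$ are injective in $\Ab(\ba)$. Every object of $\Ab(\ba)$ is the cokernel of a morphism between kernels of morphisms in $\ba$.
\end{enumerate}
By (F2), every subobject of $A\in\ba$ in $\Ab(\ba)$ equals $\alpha(\ker f)$, for some $f:X\to Y$ and $\alpha:X\to A$ in $\ba$. The same then holds in every Serre quotient of $\Ab(\ba)$.

\part{Enveloping families}\label{Part1}

\section{The enveloping family of a monoidal category}

\subsection{Construction}

\begin{definition}
A monoidal functor $\theta:\ba\to\bB$ to a tensor family is {\bf uniform} if $\theta_s:\ba\to\bB_s$ is faithful for all $s\in S(\bB)$.
\end{definition}

Equivalently, for every $f\neq0$ in $\ba$, the form corresponding to $\theta f$ is an epimorphism. Uniformity is therefore preserved by composition with exact monoidal functors, and reflected by faithful exact ones.

\begin{theorem}\label{ThmEnv}
For every monoidal category $\ba$ there is a tensor family $\bE(\ba)$ with a uniform functor $\psi:\ba\to\bE(\ba)$ such that, for every tensor family $\bB$, composition with $\psi$ is an equivalence from $\Fam(\bE(\ba),\bB)$ to the groupoid of uniform functors $\ba\to\bB$. If $\ba$ is additive and rigid, then moreover:
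\begin{enumerate}
\item Every object of $\bE(\ba)$ is a subquotient of some $\psi X$.
\item Every subobject of $\unit$ equals $\psi\alpha(\ker\psi f)$, for some $f:X\to Y$ and $\alpha:X\to\unit$ in $\ba$.
\item A symmetric braiding on $\ba$ extends uniquely to $\bE(\ba)$, and the above equivalence then matches the symmetric functors on both sides.
\end{enumerate}
\end{theorem}

The proof rests on the following variant of \cite[Propositions~1.13 and~1.14]{BHP}.

\begin{lemma}\label{LemNori}
Let $\ba$ be additive and rigid, and let $\theta:\ba\to\bB$ be a monoidal functor to a tensor family. Then $\bN=\Ab(\ba)/\ker\tilde\theta$ is a tensor family, and $\ba\to\bN$ is monoidal. For any tensor family $\bB'$, restriction identifies $\Fam(\bN,\bB')$ with the groupoid of monoidal functors $\theta':\ba\to\bB'$ such that $\ker\tilde\theta\subset\ker\tilde\theta'$. Statement \ref{ThmEnv}(3) holds for $\bN$.
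\end{lemma}
\begin{proof}
Let $\Phi:\bN\to\bB$ be the induced faithful exact functor. Apply (F1), with values in functor categories, to each variable of $\ba\times\ba\xrightarrow{\otimes}\ba\to\bN$ in turn. This gives a bifunctor $t:\Ab(\ba)\times\Ab(\ba)\to\bN$. By uniqueness of exact extensions, $\Phi t(M,M')\simeq\tilde\theta M\otimes\tilde\theta M'$ naturally. So, in each variable, $t$ is exact and annihilates $\ker\tilde\theta$. It descends to a biexact functor $\otimes$ on $\bN$.

Consider two functors from $\bN^n$ to an abelian category, both exact in each variable. By (F1), used one variable at a time, a natural transformation between their restrictions to $\ba^n$ extends uniquely. Hence the associator, the unitors and any braiding of $\ba$ extend to $\bN$ and keep their coherence properties. The same goes for monoidal structures on functors and monoidal transformations. This proves the assertions about functors and braidings.

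In particular $\Phi$ is monoidal, so $r\otimes X=X\otimes r$ holds in $\bN$ by faithfulness. When the tensor product is exact, the kernel and cokernel of a morphism $f$ between rigid objects are rigid, with left duals $\coker f^\ast$ and $\ker f^\ast$, and similarly on the right; see the proof of \cite[Lemma~5.2.3]{Co}. By (F2), $\bN$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEnv}]
If $\ba$ is additive and rigid, set $\hat\ba=\ba$. Otherwise we adjoin duals freely, as in \cite{CSV, Dp} and as suggested in \cite[\S 5]{BK}. That is, we take the strictification of $\ba$, whose objects are words in the objects $X=X^{(0)}$ of $\ba$. We adjoin letters $X^{(i)}$, $i\neq0$, and morphisms $X^{(i+1)}X^{(i)}\to\unit\to X^{(i)}X^{(i+1)}$ subject to the snake relations, and we let $\hat\ba$ be the additive envelope. Duals are unique up to unique isomorphism, so $\ba$ and $\hat\ba$ have equivalent groupoids of monoidal functors to any tensor family. We identify these groupoids.

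Consider the Serre subcategories of $\Ab(\hat\ba)$ of the form $\ker\tilde\theta$, for a faithful monoidal functor $\theta$ from $\ba$ to an object of $\Tens^\uparrow$. They form a set. Choose one such functor $\theta_j:\ba\to\bT_j$ for each of them. Let $\bE(\ba)$ be the family which Lemma~\ref{LemNori} attaches to $\hat\ba\to\prod_j\bT_j$.

The functor $\ba\to\prod_j\bT_j$ is uniform, hence so is $\psi:\ba\to\bE(\ba)$, and so is its composite with any exact monoidal functor. Conversely, let $\theta:\ba\to\bB$ be uniform. Then each $\tilde\theta_s$ annihilates $\bigcap_j\ker\tilde\theta_j$, hence so does $\tilde\theta$. The lemma now gives the universal property and (3). Statements (1) and (2) follow from \S\ref{SecFreyd}.
\end{proof}

\subsection{Homological kernels}
For the rest of this section, $\ba$ is additive and rigid.

\subsubsection{}\label{Tests} A {\bf test} is a pair of morphisms $f:X\to Y$ and $\alpha:X\to\unit$ in $\ba$. Its value under a monoidal functor $\theta$ to a tensor family is the subobject
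$$J_\theta(f,\alpha)\;=\;\theta\alpha(\ker\theta f)\;\subset\;\unit.$$
When the target is a tensor category, the homological kernel of $\theta$ in the sense of \cite[\S 4.3]{Co} records precisely which tests have value $0$.

By Theorem~\ref{ThmEnv}(2), the clopen subsets of $S(\bE(\ba))$ are exactly the sets $\{s\mid J_{\psi_s}(f,\alpha)=\unit\}$. So the homological kernels at distinct points are incomparable. Together with \eqref{EqStalk}, this recovers \cite[Theorem~A]{Co}.

\subsection{A recognition criterion}
Let $\phi:\ba\to\bA$ be uniform. A subobject of $\phi X$ is {\bf definable} if it is the image under $\tilde\phi$ of a subobject of $X$ in $\Ab(\ba)$. A test is {\bf forced} if $J_\theta(f,\alpha)=\unit$ for every faithful monoidal functor $\theta$ from $\ba$ to an object of $\Tens^\uparrow$. When $\ba$, $\bA$ and $\phi$ are symmetric, we require this only for symmetric $\theta$.

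\begin{prop}\label{PropRec}
The functor $\Phi:\bE(\ba)\to\bA$ induced by $\phi$ is an equivalence if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item Every object of $\bA$ is a subquotient of some $\phi X$.
\item Every subobject of every $\phi X$ is definable.
\item Every test with $J_\phi(f,\alpha)=\unit$ is forced.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $\Phi M=0$, and write $\ker\co_M=J_\psi(f,\alpha)$. Then $J_\phi(f,\alpha)=\unit$. Applying (R3) to the functors $\psi_s$, we find that $\co_M$ vanishes in all stalks, so $M=0$. The exact functor $\Phi$ is therefore faithful, and reflects isomorphisms and inclusions of subobjects.

By (R2) and Theorem~\ref{ThmEnv}(1), for every $M\in\bE(\ba)$ each subobject of $\Phi M$ comes from a subobject of $M$. With (R1), this gives essential surjectivity. It also shows that the graph of a morphism $\Phi M\to\Phi M'$ comes from a subobject of $M\oplus M'$. That subobject projects isomorphically onto $M$, so it is a graph too. Hence $\Phi$ is full.
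\end{proof}

\part{Realisation}\label{Part2}

In Sections~\ref{SecAdj} and~\ref{SecReal} we fix a non-zero tensor family $\bA$, set $S=S(\bA)$, and treat two cases in parallel. In the {\bf planar case} no braidings are involved. In the {\bf symmetric case} all monoidal categories and functors are symmetric, and the only iterated duals used are $X^{(0)}$ and $X^{(1)}$.

\section{Adjoining an object}\label{SecAdj}

\subsection{Models}
A {\bf model} is a rigid monoidal category $\ba$ over $k$ with a faithful monoidal functor to $\bA$. We omit this functor from the notation, and call the model uniform if the functor is. A model is {\bf bounded} if it has moderate growth (planar case), or finite-dimensional morphism spaces (symmetric case). For instance, $\Vecc_k$ is a bounded uniform model.

An {\bf extension} of $\ba$ is a model which contains $\ba$ as a full monoidal subcategory, compatibly with the functors to $\bA$. Definable subobjects stay definable in extensions, and forced tests stay forced. The union of a chain of extensions is again an extension. It is uniform, or bounded, if all its members are.

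\subsection{Matchings}

\subsubsection{} Consider a word in the letters $P^{(i)}$, for an object $P$. A {\bf matching} $D$ is a partition of its letters into pairs, called arcs, subject to the following rule. In the symmetric case each arc joins a letter $P$ to a letter $P^\ast$. In the planar case the arcs do not cross, and each joins a letter $P^{(i+1)}$ to a letter $P^{(i)}$ on its right. Evaluation along the arcs gives a form $D_P$.

We call $P\in\bA$ {\bf generic} if $P=\unit\oplus\unit$ (planar case), or if $P$ is Schur-infinite with $\dim P\in k$ (symmetric case).

\begin{lemma}\label{LemGen}
Let $P$ be generic and $s\in S$. The forms $D_P$ on a given word are linearly independent over $K_s$ in $\bA_s$.
\end{lemma}
\begin{proof}
In the planar case, we can give each $P^{(i)}$ a basis $e_0,e_1$ such that every evaluation sends $e_a\otimes e_b$ to $1$ if $a\neq b$ and to $0$ otherwise. The lexicographically first basis tensor on which $D_P$ is non-zero has $e_0$ at the left ends of the arcs and $e_1$ at the right ends. This tensor determines $D$, whence the independence.

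In the symmetric case we must show that the kernel $I$ of $K_s\fS_n\to\End(P_s^{\otimes n})$ is zero. Suppose it is not. Its orthogonal $I^\perp$, for the standard symmetric form on the group algebra, is then a proper two-sided ideal. Since $k$ is a splitting field for $\fS_n$, it is contained in $K_s\otimes_k\mathfrak m$ for a maximal ideal $\mathfrak m$ of $k\fS_n$. So $I$ contains the non-zero ideal $\mathfrak m^\perp$ of $k\fS_n$, although $P$ is Schur-infinite.
\end{proof}

\subsection{Normal forms}

\subsubsection{} Take a model $\bb$, an object $U\in\bA$, and finitely many morphisms $g_j:U^{\otimes d_j}\to A_j$ in $\bA$ with $A_j\in\bb$. In the planar case we assume $d_j=1$. In the symmetric case we assume $d_j\ge1$ and $\dim U\in k$.

Consider words in the objects of $\bb$ and new letters $U^{(i)}$. Between such words, take the morphisms of $\bA$ generated under composition, tensor product and linear combination by: the morphisms of $\bb$ (between words in its objects), the $g_j$, the morphisms
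$$\ev_i:U^{(i+1)}U^{(i)}\to\unit,\qquad\co_i:\unit\to U^{(i)}U^{(i+1)},$$
and, in the symmetric case, the symmetries. The new letters are formal: two morphisms are composed only when the words agree, whatever their values in $\bA$. We denote the additive envelope of this category by $\bb\langle U;g_j\rangle$. It is rigid and has a faithful monoidal functor to $\bA$.

\subsubsection{} A {\bf simple form} is a form
$$h\circ(a_1\otimes\cdots\otimes a_n),$$
where $h$ is a form in $\bb$, and each $a_l$ is an identity of $\bb$ or some $g_j^{(i)}$ with $i$ even. In the symmetric case we also allow precomposition with a permutation of the letters.

{\bf Reduced forms} are defined in the same way, with one more kind of factor $a_l$. In the symmetric case this factor is $\ev_0$. In the planar case it is
$$\langle r\rangle_i\;=\;\ev_i\circ(U^{(i+1)}\otimes r\otimes U^{(i)}),$$
where $r$ is, recursively, a reduced form.

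The evaluations in an expression for a reduced form $F$ define a matching of some of the $U$-letters, its {\bf pattern}. Every letter $U^{(i)}$ with $i$ odd is matched. Deleting the matched letters and their evaluations, which in the planar case replaces each $\langle r\rangle_i$ by $r$, leaves a simple form $F^\flat$.

In the planar case the arcs of a pattern cut the half-plane into regions $\rho$. Let $w_\rho$ be the word formed by the unmatched letters on the boundary of $\rho$. A reduced form with this pattern is assembled, from the innermost regions outwards, out of one simple form on each $w_\rho$. The assembly is multilinear, and makes sense for arbitrary forms on the $w_\rho$ in a stalk.

\begin{prop}\label{PropAdj}
Set $\bc=\bb\langle U;g_j\rangle$.
\begin{enumerate}
\item Every form in $\bc$ on a word is a linear combination of reduced forms.
\item The category $\bc$ is an extension of $\bb$, and is bounded if $\bb$ is.
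\item Assume that $U=P\oplus U'$ with $P$ generic, and that each $g_j$ factors through the projection onto $(U')^{\otimes d_j}$. Assume also that every linear combination of simple forms which vanishes in one stalk is zero. Then $\bc$ is uniform.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), it suffices to show that the span of the reduced forms is stable under precomposition with a generator tensored with identities. For every generator except $\co_i$ this is immediate from the definition. In the symmetric case, the letter $U^\ast$ created by $\co_0$ lies on an arc. Either the snake relation applies, or we obtain the scalar $\dim U\in k$.

In the planar case we first consider rotation. For a letter $L$ and a word $w$, two adjunctions give a bijection from the forms on $Lw$ to the forms on $wL^{(-2)}$, which is natural in both variables. We claim that it preserves reduced forms. If $L$ is unmatched, the form is $h\circ(a_1\otimes\cdots\otimes a_n)$ with $a_1$ defined on $L$. Its rotation is $h'\circ(a_2\otimes\cdots\otimes a_n\otimes a_1^{(-2)})$, where $h'$ is the rotation of $h$ in $\bb$. If $L=U^{(i+1)}$ is matched, the form is $\langle r\rangle_i\otimes r'$ with $r,r'$ reduced. By the snake relation its rotation is $r\otimes\langle r'\rangle_{i-1}$. This proves the claim. By left-right symmetry the inverse rotation also preserves reduced forms.

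Now let $F$ be a reduced form on $w_1U^{(i)}U^{(i+1)}w_2$, and suppose that $i$ is even. By rotating we may assume that $w_1$ is empty. The odd letter $U^{(i+1)}$ is matched, and it cannot be matched with the letter $U^{(i)}$ on its left. So $F=F'\circ(U^{(i)}\otimes\langle r\rangle_i\otimes w_3)$, with $F'$ and $r$ reduced. The snake relation gives $F\circ(\co_i\otimes w_2)=r\otimes F'$, which is reduced. For odd $i$ we make $w_2$ empty and use the mirror image of this argument.

We turn to (2). A reduced form on a word without $U$-letters lies in $\bb$. So $\bb$ is full in $\bc$, and $\End(\unit)=k$ in $\bc$. In the symmetric case, boundedness is clear from (1). In the planar case, fix a finite set of letters. If $\bb$ is bounded, there is a constant $C$ such that the simple forms on any word of length $n$ in these letters span a space of dimension at most $C^n$. Such a word has at most $3^n$ patterns, and the lengths of the $w_\rho$ add up to at most $n$. So its forms span a space of dimension at most $(3C)^n$. For $X\in\bc$, the object $X^{\otimes n}$ is a sum of at most exponentially many words of length $O(n)$ in a fixed finite set of letters. Hence $\bc$ is bounded.

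For (3), write a form on a word as $F=\sum_DF_D$, where $F_D$ is a combination of reduced forms of pattern $D$. Suppose that $F_s=0$. Let $\Sigma$ be the set of letters matched by one of the patterns. All patterns match the same number of letters, namely twice the number of odd $U$-letters. So a pattern which does not match exactly $\Sigma$ leaves a letter of $\Sigma$ unmatched. Restrict each letter $U^{(i)}$ in $\Sigma$ to $P^{(i)}$. This annihilates those other patterns, by the assumption on the $g_j$. After moving the factors $P^{(i)}$ to the right (in the planar case they are sums of copies of $\unit$), we find
$$\sum_{D\text{ matching }\Sigma}F_D^\flat\otimes D_P\;=\;0\qquad\text{in }\bA_s.$$
By Lemmas~\ref{LemInj} and~\ref{LemGen}, each $F^\flat_D$ vanishes in $\bA_s$. By assumption it is then zero.

It remains to deduce $F_D=0$. In the symmetric case, $F_D$ is $F_D^\flat\otimes D_U$ up to a permutation. In the planar case, take any $t\in S$. Then $F_D$ and $F_D^\flat$ are, in $\bA_t$, the images of one element of $\bigotimes_\rho\bA_t(w_\rho,\unit)$ under two linear maps, the tensor product being over $K_t$. The second map is injective: this follows from Lemma~\ref{LemInj} by induction, removing an innermost region at each step. So that element is zero. Hence $F_D$ vanishes in all stalks.
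\end{proof}

\section{Realising a tensor family}\label{SecReal}

\subsection{The extension theorem}
In the symmetric case we now assume that $\bA$ satisfies (S1) and (S2).

\begin{theorem}\label{ThmReal}
Every uniform model $\ba_0$ has a uniform extension $\ba$ for which $\bE(\ba)\to\bA$ is an equivalence. If $\ba_0$ is bounded, $\ba$ can be chosen bounded.
\end{theorem}

We will achieve the conditions of Proposition~\ref{PropRec} one instance at a time. Until \S\ref{SecConcl}, we fix a uniform model $\ba$ and assume that $\bA$ has a generic object $P$.

\subsection{Matrices}

\subsubsection{} Set $V=P^{\oplus3}$ and $H=V^\ast\otimes V$, and let $H_0\subset H$ be the kernel in $\bA$ of the epimorphism $\ev=\ev_V$. We think of $H$ as an object of matrices, and of $\ev$ as the trace. We define a model $\bw$, an integer $d$, and a morphism $m:H^{\otimes d}\to H'$ in $\bw$, as follows.

In the symmetric case, $\bw=\Vecc_k\langle V\rangle$, with no morphisms $g_j$. We take $d=2$ and $H'=H$. The morphism $m$ is matrix multiplication, which contracts the two middle letters of $V^\ast VV^\ast V$.

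In the planar case, $\bw=\Vecc_k\langle V\rangle\langle Z\rangle$. Here the new letters $Z^{(i)}$ all have value $\unit$ in $\bA$, and their evaluations and coevaluations are sent to the identity. We take $d=1$ and
$$m\;=\;V^\ast\otimes\co_Z\otimes V\;:\;H\to H'=V^\ast ZZ^\ast V.$$
A morphism of a similar shape is used in \cite[\S 6.3 and \S A.4]{Co}.

By Proposition~\ref{PropAdj}(1), the forms in $\bw$ on a word are spanned by forms $D_V$, for matchings $D$ of its $V$-letters. In the planar case only those $D$ occur for which the $Z$-letters admit a matching that does not cross $D$.

\begin{lemma}\label{LemMask}
\begin{enumerate}
\item Precompose a form in $\bw$ with a tensor product of identities and morphisms $m^{(i)}$, $i$ even. The result is a combination of forms $D_V$ such that no factor $H^{(i)}$ in the source of one of these $m^{(i)}$ is an arc of $D$.
\item Let $\theta:\bw\to\bT$ be a faithful monoidal functor to a tensor category, and let $z:L\to M\otimes\theta H$ be a morphism in $\bT$. If $(M^{\otimes d}\otimes\theta m)\circ z^{\otimes d}=0$, then $(M\otimes\theta\ev)\circ z=0$.
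\end{enumerate}
\end{lemma}
Here and below we suppress the symmetry which reorders factors when $d=2$.
\begin{proof}
Consider the planar case. The letters $Z^{(i)}Z^{(i+1)}$, in this order, cannot form an arc. So the two $V$-letters surrounding them cannot form one either, which gives (1). Since $\theta Z\neq0$, the morphism $\theta m$ is a monomorphism. The hypothesis in (2) thus implies $z=0$.

In the symmetric case, $m$ contributes an arc between its two factors $H$, which gives (1). Statement (2) is a version of the fact that nilpotent endomorphisms have trace zero. Let $C\subset\theta H$ be the image of the morphism $M^\ast\otimes L\to\theta H$ adjoint to $z$. By hypothesis, multiplication vanishes on $C\otimes C$. So $C$ annihilates the image $B\subset\theta V$ of the action $C\otimes\theta V\to\theta V$. Hence $C\subset(\theta V/B)^\ast\otimes B$, and $\theta\ev$ vanishes on the latter object.
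\end{proof}

\subsubsection{} Let $\bb$ be the additive envelope of $\ba\otimes_k\bw$, the category whose objects are pairs $(X,W)$ and whose morphism spaces are tensor products of those of $\ba$ and $\bw$. The assignment $(X,W)\mapsto X\otimes W$ is a monoidal functor $\bb\to\bA$. In the planar case this uses that $\bw\to\bA$ factors through $\Vecc_k$, whose objects commute canonically with those of $\bA$.

Suppose that some disjoint subwords $H^{(i)}$, $i$ even, of a word $W$ in $\bw$ have been designated as {\bf slots}. A matching of the $V$-letters of $W$ is {\bf open} if no slot is one of its arcs.

\begin{lemma}\label{LemOpen}
Let $s\in S$, and let $F=\sum_Dh_D\otimes D_V$ be a form on $X\otimes W$ with $h_D\in\ba(X,\unit)$. Each of the following conditions implies that all $h_D$ are zero.
\begin{enumerate}
\item $F_s$ vanishes when every letter $V^{(i)}$ is restricted to its first summand $P^{(i)}$.
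\item The sum runs over open matchings, and $F_s$ vanishes when every slot $H^{(i)}$ is restricted to $H_0^{(i)}$.
\end{enumerate}
In particular, $\bb$ is a uniform extension of $\ba$. It is bounded if $\ba$ is.
\end{lemma}
\begin{proof}
In case (1), we have $\sum_Dh_D\otimes D_P=0$ in $\bA_s$. By Lemmas~\ref{LemInj} and~\ref{LemGen}, each $h_D$ vanishes in $\bA_s$. It is zero because $\ba$ is uniform.

In case (2), fix an open matching $D'$. Form the graph whose vertices are the arcs of $D'$, with one edge for each slot, joining the arcs through its two letters. This graph has no loops and all degrees are at most two, so it has a proper colouring with three colours. Restrict each $V$-letter to the summand given by the colour of its arc. The two letters of a slot receive different colours, so the slot is restricted to a subobject of $H_0^{(i)}$. Each $D_V$ restricts to $D_P$ or to zero, and $D'_V$ restricts to $D'_P$. As in case (1), we find $h_{D'}=0$.

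Uniformity of $\bb$ follows from (1). The other claims hold because $\bw$ is a bounded model.
\end{proof}

\subsection{Making a subobject definable}

\begin{prop}\label{PropDef}
Let $X\in\ba$, let $M\subset X$ be a subobject in $\bA$, and let $Q\in\bA$. There is a uniform extension $\bc$ of $\ba$, bounded if $\ba$ is, such that $M$ is definable in $\bc$ and $Q$ is a summand, in $\bA$, of an object of $\bc$.
\end{prop}
\begin{proof}
Put
$$N=(X\otimes P)\oplus(M\otimes P^{\oplus2})\;\subset\;X\otimes V,\qquad U=N\oplus P\oplus Q\oplus Q'.$$
Here $Q'=0$ in the planar case. In the symmetric case we use (S1) to choose $Q'$ with $\dim U\in k$. Let $g:U\to X\otimes V$ be the projection onto $N$ followed by the inclusion, and set $\bc=\bb\langle U;g\rangle$.

We check the last assumption of Proposition~\ref{PropAdj}(3). A combination of simple forms is a form $h$ of $\bb$, precomposed with $g^{(i)}$ at every $U$-letter. By additivity we may assume that $h$ is as in Lemma~\ref{LemOpen}. The image of $g$ contains $X\otimes P$. So if the composite vanishes in a stalk, $h=0$ by Lemma~\ref{LemOpen}(1). Hence $\bc$ is uniform.

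The morphism $\unit\to P^{\oplus2}\otimes V^\ast$ induced by $\co_V$ is non-zero in every stalk, and so is a monomorphism. Therefore $M$ is the kernel of
$$X\xrightarrow{X\otimes\co_V}X\otimes V\otimes V^\ast\to\coker(g\otimes V^\ast)=(X/M)\otimes P^{\oplus2}\otimes V^\ast.$$
The same kernel can be formed in $\Ab(\bc)$, so $M$ is definable.
\end{proof}

\subsection{Forcing a test}

\begin{prop}\label{PropForce}
Let $(f_0:X\to Y_0,\ \alpha:X\to\unit)$ be a test in $\ba$ whose value in $\bA$ is $\unit$. There is a uniform extension $\bc$ of $\ba$, bounded if $\ba$ is, in which this test is forced.
\end{prop}
\begin{proof}
Set $Y=Y_0\oplus\unit$ and $f=(f_0,\alpha):X\to Y$, and let $\beta:\unit\to Y$ be the inclusion. For any $\theta$, we have $J_\theta(f_0,\alpha)=\unit$ if and only if $\im\theta\beta\subset\im\theta f$. In particular this inclusion holds in $\bA$.

\emph{The construction.} Let $N\subset\unit\oplus(X\otimes H)$ be the pullback in $\bA$ of $\beta$ and $f\otimes\ev:X\otimes H\to Y$. Set $U=N\oplus P\oplus Q'$, with $Q'$ chosen as in the previous proof. Projection onto $N$ yields morphisms $u:U\to\unit$ and $x:U\to X\otimes H$ with
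\begin{equation}\label{EqTrace}
(f\otimes\ev)\circ x\;=\;\beta\circ u.
\end{equation}
Since $\im\beta\subset\im f=\im(f\otimes\ev)$, the morphism $u$ is an epimorphism. Moreover $N$ contains $X\otimes H_0$. On this subobject $u$ is zero and $x$ is the inclusion. Now define
$$y=(f\otimes H)\circ x:\;U\to Y\otimes H,\qquad \xi=(X^{\otimes d}\otimes m)\circ x^{\otimes d}:\;U^{\otimes d}\to X^{\otimes d}\otimes H',$$
and set $\bc=\bb\langle U;u,y,\xi\rangle$. Note that $x$ itself is not adjoined.

\emph{The test is forced.} The following identities hold in $\bA$, and therefore in $\bc$:
$$(Y^{\otimes d}\otimes m)\circ y^{\otimes d}=(f^{\otimes d}\otimes H')\circ\xi,\qquad(Y\otimes\ev)\circ y=\beta\circ u.$$
Let $\theta$ be a faithful monoidal functor from $\bc$ to a tensor category. Let $q:\theta Y\to M$ be the cokernel of $\theta f$, and put $z=(q\otimes\theta H)\circ\theta y$. By the first identity, $z$ satisfies the hypothesis of Lemma~\ref{LemMask}(2). By the second, the conclusion of that lemma reads $q\circ\theta\beta\circ\theta u=0$. The form $\theta u$ is non-zero, hence an epimorphism. So $\im\theta\beta\subset\im\theta f$.

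\emph{The extension is uniform.} We check the last assumption of Proposition~\ref{PropAdj}(3). Fix a word $w$ all of whose $U$-letters have even index. By additivity, we may assume that its other letters are pairs of an object of $\ba$ and a word in $\bw$. For a set $I$ of $U$-letters of $w$, let
$$G_I:\;w\to X_I\otimes W_I$$
be the morphism of $\bA$ which applies $u^{(i)}$ to the letters in $I$, applies $x^{(i)}$ to the other $U$-letters, and then collects the factors from $\ba$ into $X_I$ and those from $\bw$ into $W_I$. Each $U$-letter outside $I$ contributes a subword $H^{(i)}$ to $W_I$, and we take these as slots. We claim that every combination of simple forms on $w$ can be written as
\begin{equation}\label{EqNormal}
F\;=\;\sum_I\;\sum_{D\text{ open}}(h_{I,D}\otimes D_V)\circ G_I,\qquad h_{I,D}\in\ba(X_I,\unit).
\end{equation}

Take a simple form, and let $I$ be the set of letters to which it applies $u$. Substituting the definitions of $y$ and $\xi$ turns it into a sum of terms $(h\otimes D_V)\circ G_I$. Here $h$ factors through the tensor product of identities with one copy of $f^{(i)}$ for each occurrence of $y^{(i)}$. By Lemma~\ref{LemMask}(1), no slot which comes from $\xi$ is an arc of $D$. If a slot which comes from $y$ is an arc, then \eqref{EqTrace} allows us to delete the arc, replace that copy of $f^{(i)}$ by $\beta^{(i)}$, and move the letter into $I$. Doing so for all such slots proves the claim.

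Suppose that $F_s=0$, but that not all $h_{I,D}$ in \eqref{EqNormal} are zero. Choose $I$ minimal under inclusion such that some $h_{I,D}\neq0$. Restrict each $U$-letter outside $I$ to $(X\otimes H_0)^{(i)}$. This annihilates $G_{I'}$ unless $I'\subset I$, so by minimality only the terms with $I'=I$ remain. As $u$ is an epimorphism, the restricted $G_I$ maps onto the subobject of $X_I\otimes W_I$ in which each slot is replaced by $H_0^{(i)}$. Lemma~\ref{LemOpen}(2) then gives $h_{I,D}=0$ for all $D$, a contradiction. Hence $F=0$.
\end{proof}

\subsection{Conclusion}\label{SecConcl}

\begin{proof}[Proof of Theorem~\ref{ThmReal}]
We first show that Propositions~\ref{PropDef} and~\ref{PropForce} remain true if $\bA$ has no generic object. We are then in the symmetric case. By (S1), a Schur-infinite object would be a summand of a generic one. So $S$ is a point by (S2), and every model is uniform. Given $M\subset X$ and $Q$, choose $U=M\oplus Q\oplus Q'$ with $\dim U\in k$. Let $g:U\to X$ be the projection onto $M$ followed by the inclusion. Then $M=\im g$ is definable in $\ba\langle U;g\rangle$. Given a test $(f,\alpha)$ of value $\unit$, apply this to $M=\ker f$. Then $f\circ g=0$ and $\alpha\circ g\neq0$, so the test is forced.

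We now construct uniform extensions $\ba_0\subset\ba_1\subset\cdots$. Given $\ba_n$, the following data form a set, up to isomorphism: the triples $(X,M,Q)$ as in Proposition~\ref{PropDef} with $X\in\ba_n$, and the tests in $\ba_n$ of value $\unit$. Well-order this set. By transfinite recursion, apply the appropriate proposition to each element in turn, always to the model obtained so far, and take unions at limit stages. Let $\ba_{n+1}$ be the result.

The union $\ba$ of the $\ba_n$ is a uniform extension of $\ba_0$, bounded if $\ba_0$ is. Each object and each test of $\ba$ lies in some $\ba_n$. So $\ba$ satisfies (R1)--(R3), and Proposition~\ref{PropRec} applies.
\end{proof}

\section{The main theorems and examples}\label{SecMain}

\subsection{Categories without braiding}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
A uniform functor to a tensor category is just a faithful one. So Theorem~\ref{ThmEnv} and \eqref{EqStalk} give
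$$[\ba,-]^\otimes_{faith}\;\simeq\;\coprod_{s\in S(\bE(\ba))}\Tens^\uparrow(\bE(\ba)_s,-).$$
Hence (a) implies (b), and trivially (c) implies (a). To see that (b) implies (c), we must realise $\bA$ as $\bE(\ba)$. If $\bA\neq0$, apply Theorem~\ref{ThmReal} to $\ba_0=\Vecc_k$. If $\bA=0$, let $\ba$ be the category of graded free modules of finite rank over $k[\epsilon]/(\epsilon^2)$, with $\epsilon$ in degree one. It is symmetric and of moderate growth. It has no faithful monoidal functor to a tensor category, since $\epsilon$ is a non-zero form with $\epsilon\otimes\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Apply Theorem~\ref{ThmA} to $\bA=\prod_\gamma\bT_\gamma$. Here $\End(\unit)=k^\Gamma$, so the points $s$ are the ultrafilters on $\Gamma$, and $K_s$ is the corresponding ultrapower of $k$. The stalks at principal ultrafilters are the $\bT_\gamma$. This settles the case where $\Gamma$ is finite.

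Otherwise, let $s$ be non-principal. By the assumption on $|\Gamma|$, it is not countably complete \cite[Chapter~10]{Je}. So $\Gamma$ has a countable partition with no part in $s$. As $k$ is infinite, there is a function $\Gamma\to k$ whose non-empty fibres are these parts. Its class in $K_s$ does not lie in $k$. Hence $\bA_s$ admits no monoidal functor to a tensor category over $k$.
\end{proof}

\subsection{Symmetric categories}
The necessity of (S2) comes from the next lemma. In characteristic zero it follows from \cite{OS, Ka}; we include an argument which works over any field.

\begin{lemma}\label{LemSchur}
Let $\ba$ be a symmetric rigid monoidal category over $k$. Assume that for each $X\in\ba$ some $k\fS_n\to\End(X^{\otimes n})$ is not injective. Then $S(\bE(\ba))$ has at most one point.
\end{lemma}
\begin{proof}
For an object $B$ of a symmetric tensor category, let $\nu(B)$ be the supremum of the $n$ such that $k\fS_n$ acts faithfully on $B^{\otimes n}$. Take a test $(f:X\to Y,\alpha)$ and a faithful symmetric monoidal functor $\theta$ to a tensor category. An element $e\in k\fS_n$ annihilates $(\im\theta f)^{\otimes n}$ if and only if $e\circ f^{\otimes n}=0$ in $\ba$. So, for $B=\im\theta f$, the number $\nu(B)$ is finite and independent of $\theta$. The same holds for the image $B'$ of $\theta(f,\alpha):\theta X\to\theta Y\oplus\unit$.

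If $J_\theta(f,\alpha)=0$, then $B'\simeq B$. Otherwise $B'$ is an extension of $B$ by $\unit$. Put $n=\nu(B)$. An element of $k\fS_{n+1}$ which annihilates $(B')^{\otimes n+1}$ also annihilates the associated graded object $(B\oplus\unit)^{\otimes n+1}$. It thus annihilates the summand $k\fS_{n+1}\otimes_{k\fS_n}B^{\otimes n}$, on which the action is faithful. Hence $\nu(B')>\nu(B)$ in this case.

The value of each test is therefore independent of $\theta$. By \ref{Tests}, the profinite space $S(\bE(\ba))$ has no proper non-empty clopen subsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Suppose $\bA=\bE(\ba)$. Each object is a subquotient of some $\psi X$, and so is a summand of the graded object associated to a finite filtration of $\psi X$. Dimension is additive on short exact sequences, as can be checked in the stalks. So this graded object has dimension $\dim X\in k$, which proves (S1). If all $k\fS_n$ act faithfully on the tensor powers of some $X\in\ba$, then $\psi X$ is Schur-infinite, by uniformity. If there is no such $X$, Lemma~\ref{LemSchur} applies. This proves (S2).

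The converse is Theorem~\ref{ThmReal} with $\ba_0=\Vecc_k$. For $\bA=0$ we use the example in the proof of Theorem~\ref{ThmA}.
\end{proof}

\subsection{Examples}

\begin{corollary}\label{CorProf}
Let $k$ be any field and $S$ any profinite space. There is a symmetric rigid monoidal category $\ba$ over $k$, with finite-dimensional morphism spaces, such that $S(\bE(\ba))\simeq S$ and all local abelian envelopes are semisimple tensor categories over $k$.
\end{corollary}
\begin{proof}
The Delannoy category $\bT$ of \cite{HSS} is a semisimple symmetric tensor category over $k$. It has an object $P$ for which $\End(P^{\otimes n})$ is the space of $\mathrm{Aut}(\mathbb R,<)$-invariant functions $\mathbb R^n\times\mathbb R^n\to k$. A permutation acts by the characteristic function of its graph, so $P$ is Schur-infinite.

Write $S=\varprojlim S_j$ with $S_j$ finite, and set $\bA=\varinjlim\bT^{S_j}$. This is a symmetric tensor family over $S$ with all stalks equal to $\bT$. Each of its objects is a summand of a constant one, so it satisfies (S1). The constant object $P$ gives (S2).
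\end{proof}

\begin{corollary}
Let $k$ have characteristic $p>0$, and let $\Gamma$ be as in Theorem~\ref{ThmB}, with $|\Gamma|\ge2$. Symmetric tensor categories $(\bT_\gamma)_{\gamma\in\Gamma}$ over $k$ are the local abelian envelopes over $k$ of some symmetric rigid monoidal category over $k$ if and only if each $\bT_\gamma$ contains a Schur-infinite object.
\end{corollary}
\begin{proof}
Necessity follows from (S2). Dimensions in each $\bT_\gamma$ lie in $\mathbb F_p$, by \cite[Lemma~2.2]{EHO}. Adding copies of $\unit$ therefore shows that $\prod_\gamma\bT_\gamma$ satisfies (S1). Now apply Theorem~\ref{ThmC} and argue as for Theorem~\ref{ThmB}.
\end{proof}

\begin{example}
In characteristic zero, (S1) is a real obstruction. Take $k=\mathbb C$ and the semisimple categories $\Rep\,GL_t$ of \cite[\S 10]{De}, for $t=\pi$ and $t=1/2$. The dimension of an object is the value at $t$ of a rational polynomial which is non-negative at large integers. For $t=1/2$ all dimensions are thus rational. For $t=\pi$, every object which contains the standard generator has transcendental dimension. So these two categories are the local abelian envelopes of a rigid monoidal category over $\mathbb C$, but, with their symmetric structures, not of a symmetric one.
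\end{example}

\begin{example}\label{ExFinite}
Let $k$ be finite, with $q$ elements. For a prime $\ell\ge5$ not dividing $q$, let $\zeta$ be a primitive $\ell$-th root of unity. Take the semisimplified Temperley--Lieb category over $k(\zeta)$ with loop value $\zeta+\zeta^{-1}$. The Deligne product of its Galois conjugates descends to a semisimple tensor category $\bT_\ell$ over $k$. It has finitely many simple objects, and their Frobenius--Perron dimensions generate the field $\mathbb Q(\cos(\pi/\ell))$.

Suppose that the $\bT_\ell$ are precisely the local abelian envelopes over $k$ of some $\ba$. They are then the stalks of $\bE(\ba)$ at the points with $K_s=k$. These points form a compact set, as it is cut out by the equations $r^q=r$. The fusion rules of $\bT_\ell$ are expressed by finitely many isomorphisms. They therefore persist in nearby stalks, as does the non-vanishing of the objects involved. If one of those stalks is $\bT_{\ell'}$, then uniqueness of the positive character of the Grothendieck ring \cite[\S 3.3]{EGNO} gives $\cos(\pi/\ell)\in\mathbb Q(\cos(\pi/\ell'))$, so $\ell=\ell'$. Our compact set is thus infinite and discrete, which is impossible. Hence the multi-representable 2-functor $\coprod_\ell\Tens(\bT_\ell,-)$ is not of the form $[\ba,-]^\otimes_{faith}$.
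\end{example}

\end{document}
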